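\documentclass[aps,prl,twocolumn,floatfix,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Anti-recurrence plots obey a sharp zero--one law on the chaotic
attractors of the Duffing--Holmes oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The driven Duffing--Holmes equation is unchanged when the state is reflected
and the drive is advanced by half a cycle. Simulations indicate that the
anti-recurrence plot (anti-RP), which compares a trajectory with its
reflection, detects this symmetry in chaotic motion. We prove a sharp form of
this observation for arbitrary positive damping and arbitrary harmonic drive,
and for Lebesgue-almost every trajectory with Lyapunov exponent $\lambda>0$.
If the attractor is symmetric as a set, the ratio of anti-recurrence to
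recurrence rate tends to exactly one. Moreover, in a record of $N$ samples,
the fraction of rows that start a diagonal line of duration $s\ln N$ at
threshold $N^{-\kappa}$ tends to one if $\kappa D+s\lambda<1$ and to zero if
$\kappa D+s\lambda>1$, where $D=1+\lambda/(\lambda+\delta)$ and $\delta$ is
the damping. If the attractor is not symmetric, this fraction always tends to
zero, even when both wells are visited. The threshold $N^{-1/2}$ therefore
gives an asymptotically exact symmetry test. We also prove that a symmetric
chaotic attractor has an odd number $b$ of bands, contains an antiperiodic
orbit of exactly $b$ driving periods, and is the closure of its antiperiodic
saddles. Neither uniform hyperbolicity nor a rate of mixing is assumed.
\end{abstract}

\maketitle

The Duffing--Holmes oscillator is one of the simplest mechanical systems with
chaotic motion~\cite{Holmes}. Its equation has a spatiotemporal symmetry,
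which its attractors may share or break~\cite{Swift}. The periodic orbits that
share it are the \emph{antiperiodic} ones~\cite{MLorbits}. For chaotic motion,
Marti and Leonel~\cite{ML} compared the recurrence rate $\mathrm{RR}$ of a
trajectory with the rate $\mathrm{RR}_a$ at which it meets its own reflection.
They found $\mathrm{RR}_a/\mathrm{RR}=0.80$ for one two-well chaotic attractor
and $0$ for one single-well attractor. They concluded that an antiperiodic
fingerprint persists in chaos, and proposed that antiperiodic orbits organize
the chaotic dynamics. In a sequel~\cite{MLblind} they noted that the ratio
tends to one if the natural measure is symmetric, obtained $1.00$ numerically,
and pointed out that the record must be long enough to sample the attractor
and its image comparably.

Recurrence plots (RP)~\cite{Eckmann,Marwan} are one of several tools for this
problem. The same ratio was used by Schneider and Grassberger~\cite{SG}, and
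averaged observables called detectives by Barany, Dellnitz, and
Golubitsky~\cite{BDG}. The interpretation of such time averages presupposes a
natural measure with the symmetry of the attractor. In addition, a fixed
threshold cannot resolve a small asymmetry, while too small a threshold
empties the plot. This raises the question we address: \emph{at which
resolutions does a finite record show the symmetry, and can the answer be
trusted at all parameter values?} We prove that mirror copies of accuracy
$\varepsilon$ and duration $\mathcal{T}$ appear throughout a chaotic record
only if the attractor is symmetric, and that they then do so once
\begin{equation}
N\approx\varepsilon^{-D}e^{\lambda\mathcal{T}},\qquad
D=1+\frac{\lambda}{\lambda+\delta},
\label{eq:law}
\end{equation}
with sharp exponents (Theorem~\ref{th:main}). We then prove that symmetric
chaotic attractors have an antiperiodic skeleton (Theorem~\ref{th:skeleton}).
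The proofs build on the ergodic theory of surface maps, from which we quote
the results we need.

\emph{Model and symmetry.}---Consider
\begin{equation}
\ddot x+\delta\dot x+\alpha x+\beta x^3=\gamma\cos(\omega t+\varphi),
\label{eq:duffing}
\end{equation}
with $\delta,\beta,\omega>0$, $\gamma\neq0$, and any real $\alpha$. The phase
$\varphi$ allows the record to begin at $t=0$. Write $z=(x,y)$, $y=\dot x$,
and $T_d=2\pi/\omega$, and let $\Phi_t$ send $z(0)$ to $z(t)$. If $z(t)$ is a
solution, so is $-z(t+T_d/2)$. Hence the half-period map $Q=-\Phi_{T_d/2}$
satisfies
\begin{equation}
\Phi_{t+kT_d/2}=(-1)^k\,\Phi_t\circ Q^k ,
\label{eq:Q}
\end{equation}
and the stroboscopic map is $P=Q^2$~\cite{Swift}. For odd $k$, a point of
least $Q$-period $k$ gives a solution with $z(t+kT_d/2)=-z(t)$ and period
$kT_d$. We call it antiperiodic of \emph{order} $k$.

Put $\alpha_1=\alpha-\delta^2/4$, $v=y+\delta x/2$, and
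$\mathcal{E}=v^2/2+\alpha_1x^2/2+\beta x^4/4$. Then
\begin{align}
\dot{\mathcal{E}}&=-\tfrac{\delta}{2}(v^2+\alpha_1x^2+\beta x^4)
+\gamma v\cos(\omega t+\varphi)\nonumber\\
&\le-\tfrac{\delta}{2}(\mathcal{E}-\mathcal{E}_0),\qquad
\mathcal{E}_0=\frac{\alpha_1^2}{12\beta}+\frac{2\gamma^2}{\delta^2},
\label{eq:energy}
\end{align}
where we used $|\gamma v|\le\delta v^2/4+\gamma^2/\delta$. Thus
$\limsup_{t\to\infty}|x(t)|\le X$ for a constant $X$ common to all solutions.
Also $|\dot{\mathcal{E}}|\le C(1+|\mathcal{E}|)$, so solutions exist for all
times. (The letter $C$ denotes constants that may change from line to line.)
Therefore $Q$ is a diffeomorphism of the plane, with Jacobian
$e^{-\delta T_d/2}$. It maps each large disk $\{\mathcal{E}\le c\}$ into its
interior, and its restriction to the disk extends to a $C^\infty$
diffeomorphism of the sphere. Theorems about closed surfaces thus apply.

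A trajectory is \emph{chaotic} if
$\lambda=\limsup_{t\to\infty}t^{-1}\ln\|D\Phi_t(z_0)\|>0$. Its
\emph{attractor} $A$ is the set of accumulation points of the stroboscopic
sequence $w_m=P^mz_0$. We call $A$ \emph{symmetric} if $QA=A$. This is the
invariance as a set considered in Ref.~\cite{ML}.

\emph{Anti-recurrence plot.}---Sample the trajectory at $z_i=z(i\Delta t)$,
$0\le i<N$, with $\Delta t=T_d/M$ and $M$ even. The RP and the
anti-RP~\cite{ML} are
\begin{equation}
R_{ij}=\Theta(\varepsilon-|z_i-z_j|),\quad
\bar R_{ij}=\Theta(\varepsilon-|z_i+z_j|).
\end{equation}
Their densities are $\mathrm{RR}$ and $\mathrm{RR}_a$. The fractions of their
points on diagonal lines of length at least two are $\mathrm{DET}$ and
$\mathrm{DET}_a$. Row $i$ is \emph{covered} if there is $j$ with
$i<j\le N-\ell$ and $\bar R_{i+l,j+l}=1$ for $0\le l<\ell$. The
\emph{coverage} $F_N(\varepsilon,\ell)$ is the fraction of covered rows. It
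measures how much of the record is later repeated in mirror image.

We assume throughout that the sampling satisfies
\begin{equation}
(\alpha_1+3\beta X^2)\,\Delta t^2<\pi^2 ,
\label{eq:sampling}
\end{equation}
which holds for all large $M$. Reference~\cite{ML} uses
$(\alpha,\beta,\delta,\omega)=(-1,1,0.3,1.3)$, $M=30$, and $0<\gamma<1$. There
$\mathcal{E}_0<23$, so $X=4$ is admissible and the left side is below $1.3$.

The plots do not record the phase of the drive, but two consecutive samples
recover it. (Pairs of states are also used, numerically, in
Ref.~\cite{MLblind}.)

\begin{lemma}\label{lem:phase}
For every trajectory there are $\varepsilon_0>0$ and $i_0$ with the following
property. If $\varepsilon\le\varepsilon_0$, $i,j\ge i_0$, and
$\bar R_{ij}=\bar R_{i+1,j+1}=1$, then $j-i$ is an odd multiple of $M/2$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\varepsilon\to0$, $i,j\to\infty$, and
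fixed residues modulo $M$. Along a subsequence, $x(i\Delta t+t)$ and
$-x(j\Delta t+t)$ converge to solutions $x_1,x_2$ of Eq.~\eqref{eq:duffing}
with different drive phases. They are bounded by $X$, and they agree together
with their derivatives at $t=0$ and $t=\Delta t$. The function
$u=e^{\delta t/2}(x_1-x_2)$ obeys $\ddot u+qu=e^{\delta t/2}g$, where
$q=\alpha_1+\beta(x_1^2+x_1x_2+x_2^2)$ and $g$ is a nonzero sinusoid of
frequency $\omega$. Integration by parts gives
$\int_0^{\Delta t}he^{\delta t/2}g\,dt=0$ whenever $\ddot h+qh=0$.

Since $\Delta t\le T_d/2$, $g$ has at most one zero $t_0$ in $(0,\Delta t)$.
Put $t_0=0$ if it has none. Choose $h(t_0)=0$, $\dot h(t_0)=1$. By
Eq.~\eqref{eq:sampling} and Sturm comparison, $h$ has no other zero in
$[0,\Delta t]$. Then $hg$ has constant sign and is not identically zero, a
contradiction.
\end{proof}

\emph{Ergodic tools and regimes.}---A Sinai--Ruelle--Bowen (SRB) measure is an
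invariant probability $\nu$ with a positive exponent and with densities along
unstable manifolds. Its entropy equals its positive exponent, and its support
contains the unstable manifold $W^u(w)$ of $\nu$-almost every $w$~\cite{LY}. A
saddle orbit $O$ is \emph{related} to $\nu$ if, for almost every $w$, $W^u(w)$
crosses $W^s(O)$ and $W^s(w)$ crosses $W^u(O)$ transversally. We use the
following known facts about $C^\infty$ surface diffeomorphisms.

(F1) Lebesgue-almost every point with a positive upper exponent has an orbit
that equidistributes to one of countably many ergodic SRB measures $\nu$, and
it has the same exponent as $\nu$~\cite{Burguet}. For $P$ the two exponents of
$\nu$ are then $\lambda T_d$ and $-(\lambda+\delta)T_d$.

(F2) A compact transitive invariant set carries at most one SRB
measure~\cite{HHTU,BCS}. An ergodic SRB measure is isomorphic to a Bernoulli
shift times a cyclic permutation, whose order is the greatest common divisor
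of the periods of the related saddles~\cite{BCS}.

(F3) For $\nu$ as in (F1) and $\nu$-almost every $w$, the ball of radius $r$
about $w$ has measure $r^{D+o(1)}$, with $D$ as in
Eq.~\eqref{eq:law}~\cite{Young}. For each $r>0$, the points that follow the
$P$-orbit of $w$ within $e^{-rn}$ for $n$ steps have measure
$e^{-n(\lambda T_d+rD)+o(n)}$~\cite{DongQiao}.

(F4) There are a countable Markov shift $\sigma$ on sequences
$\xi=(\xi_n)_{n\in\mathbb Z}$, an ergodic probability $\hat\nu$, and a
H\"older map $\pi$ with $\pi\sigma=P\pi$ and
$\pi_*\hat\nu=\nu$~\cite{Sarig13}. The measure $\hat\nu$ is an equilibrium
state of the lifted geometric potential, which is H\"older, and so it has
local product structure~\cite{Sarig11}. Explicitly, fix a symbol $a$ of
positive measure. If $E_-\subset\{\xi_0=a\}$ has positive measure and depends
on coordinates $n\le0$, and $E_+$ depends on coordinates $n\ge0$, then
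\begin{equation}
C^{-1}\hat\nu(E_+^a)\le\hat\nu(E_+\mid E_-)\le C\hat\nu(E_+^a),
\label{eq:product}
\end{equation}
where $E_+^a=E_+\cap\{\xi_0=a\}$.

(F5) For a Lipschitz map and an ergodic measure of positive entropy, almost
every $w$ has $c>0$ such that, for small $r$, its first return within distance
$r$ takes at least $r^{-c}$ steps~\cite{Saussol}.

(F6) There are horseshoes whose saddles are related to $\nu$, whose entropy is
arbitrarily close to that of $\nu$, and all of whose invariant measures are
arbitrarily close to $\nu$~\cite{Katok,KH,BCS}.

Equidistribution alone does not control shrinking thresholds. We need the
following refinement of (F1). It is a variant of the absolute-continuity
arguments of Refs.~\cite{Tsujii,Burguet}.

\begin{lemma}\label{lem:shadow}
Let $\nu$ be as in (F1), and let $G$ be a $P$-invariant Borel set with
$\nu(G)=1$. For Lebesgue-almost every $z_0$ that (F1) assigns to $\nu$, there
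is $w\in G$ with $|P^mz_0-P^mw|\to0$ exponentially.
\end{lemma}

\begin{proof}
Suppose the exceptional set $Z$ has positive area. Put $\chi=\lambda T_d$ and
$\eta=\chi/8$. At each point of $Z$, one of the two coordinate vectors has
upper exponent $\chi$. By Fubini's theorem there are $z\in Z$ and such a
vector $e$ for which $u=0$ is a density point of $\{u:z+ue\in Z\}$. Let
$c_j(u)=P^j(z+ue)$, with speed $v_j=|c_j'|$ and curvature $K_j$.

Let $P$ act on pairs (point, direction), and let $f$ be the logarithm of the
one-step stretching. Along a subsequence, the empirical measures of $(z,e)$
converge to an invariant lift of $\nu$ for which $f$ has mean $\chi$. By
Oseledets' theorem this is the ergodic lift $\nu^u$ to the unstable
directions. Choose $m$ so that $\psi=|f_m-\chi|$ has $\nu^u$-mean below
$\eta/4$, where $f_m$ is the $m$-step average of $f$. By the maximal
inequality for finite sequences, along the subsequence at least $3/4$ of the
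times $n$ are \emph{good}, meaning that the values of $\psi$ on the orbit obey
$\sum_{i=j}^{n-1}\psi_i\le\eta(n-j)$ for all $j<n$. Sums of $f$ and of $f_m$
differ by at most $2m\sup|f|$, so at good times
\begin{equation}
\Bigl|\ln\frac{v_n(0)}{v_j(0)}-\chi(n-j)\Bigr|\le\eta(n-j)+C,\quad j\le n.
\label{eq:good}
\end{equation}

Because $P$ contracts area,
$|\det(c_{j+1}',c_{j+1}'')|\le|\det(c_j',c_j'')|+Cv_j^3$. Hence
$K_j\le C\sum_{i<j}(v_i/v_j)^3$. We also have
$|\partial_u\ln(v_{j+1}/v_j)|\le Cv_j(1+K_j)$. Consider the largest interval
about $0$ on which $v_j(u)/v_j(0)\in[\frac12,2]$ for all $j\le n$. On it,
Eq.~\eqref{eq:good} gives $K_j\le Ce^{6\eta(n-j)}$ and
\[
\sum_{j<n}\Bigl|\partial_u\ln\frac{v_{j+1}}{v_j}\Bigr|
\le Cv_n(0)\sum_{j<n}e^{-(\chi-7\eta)(n-j)}\le Cv_n(0).
\]
The interval therefore contains $|u|\le r/v_n(0)$, with $r>0$ independent of
the good time $n$. The image of this range under $c_n$ has bounded curvature
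and extends a length at least $r/2$ on each side of $P^nz$. By bounded
distortion, $P^nZ$ occupies a fraction of it that tends to one.

By the SRB property there is a compact subset $\Gamma$ of a Pesin block
$\Lambda$, with $\nu(\Gamma)>1/2$, whose points are density points of
$G\cap\Lambda$ in their unstable manifolds. Since $3/4+1/2>1$, there are good
times $n\to\infty$ along which $P^nz\to w\in\Gamma$ and the tangent to $c_n$
at $P^nz$ tends to the unstable direction at $w$. The local stable manifolds
through the points of $G\cap\Lambda\cap W^u_{\rm loc}(w)$ close to $w$ have
uniform size, so they cross these curves transversally for large $n$. By
absolute continuity~\cite{BP}, they cut out sets whose length is bounded
below. One of them therefore meets $P^nZ$, which contradicts the definition of
$Z$.
\end{proof}

Taking $G=\operatorname{supp}\nu$ shows that $A=\operatorname{supp}\nu$ for
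almost every chaotic trajectory. Only two regimes are then possible:
\begin{equation}
QA=A\ \Rightarrow\ Q_*\nu=\nu,\qquad
QA\ne A\ \Rightarrow\ \nu(QA)=0.
\label{eq:regimes}
\end{equation}
In the first, $\nu$ and $Q_*\nu$ are SRB measures of $P$ on the same
transitive set, and (F2) applies. For the second, note that $QA$ is closed and
$P$-invariant. If it has positive measure, ergodicity gives $A\subset QA$, and
then $QA\subset Q^2A=A$.

\emph{Anti-RP: waiting for the mirror image.}---Fix $\kappa>0$ and $s\ge0$,
and set $H=\kappa D+s\lambda$. For a scale $\theta$, which will be $\ln N$,
define the metric
\begin{equation}
\rho_\theta(w,w')=e^{\kappa\theta}\max_{0\le n\le s\theta/T_d}|P^nw-P^nw'|,
\end{equation}
with open balls $B_\theta(w,c)$. Since
$\rho_{\theta+u}\ge e^{\kappa u}\rho_\theta$ for $u\ge0$, a constant factor in
the radius is absorbed by a bounded shift of $\theta$. Thus (F3) gives, for
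almost every $w$ and every $c>0$,
\begin{equation}
\nu\bigl(B_\theta(w,c)\bigr)=e^{-H\theta+o(\theta)}.
\label{eq:balls}
\end{equation}
The waiting time for a mirror copy is
\[
\tau_\theta(w)=\min\{n\ge1:\rho_\theta(P^nw,Qw)<1\}.
\]

Waiting times for small balls are known to scale as the inverse measure under
rapid mixing~\cite{Saussol,Galatolo}, and this can fail under slow
mixing~\cite{GP}. Targets that depend on the starting point, as ours does,
have been treated for uniformly mixing expanding systems~\cite{KZ}. No mixing
rate is available here. We instead adapt the repeated-trials argument familiar
from string matching, and start the trials at visits to the symbol $a$.

\begin{lemma}\label{lem:wait}
If $Q_*\nu=\nu$, then $\ln\tau_\theta(w)=H\theta+o(\theta)$ for $\nu$-almost
every $w$.
\end{lemma}

\begin{proof}
By monotonicity we may take $\theta$ to be an integer. Fix a small $\eta>0$,
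and consider only sequences in the support of $\hat\nu$. Let $L=c_0\theta$,
and call a cylinder on the coordinates $[-L,L]$ a \emph{window}. Since $\pi$
is H\"older and $Q$ is Lipschitz on $A$, we can choose the integer $c_0$ so
that $\pi U$ and $Q\pi U$ have $\rho_\theta$-diameter below $1$ for every
window $U$ and all large $\theta$. By the ergodic theorem, almost every $\xi$
contains $a$ in both $[-2L,-L]$ and $[L,2L]$ for all large $\theta$.

\emph{(1) Most targets can be reached from $a$.} Let $Y_\theta$ be the event
that $a$ occurs in $[-2L,-L]$, and put
$\nu_\theta=\pi_*(\hat\nu|_{Y_\theta})$. Among the points $w$ with
$\nu(B_\theta(w,\frac12))\ge e^{-(H+\eta)\theta}$, take a maximal
$1$-separated set. It has at most $e^{(H+\eta)\theta}$ elements, and their
unit balls cover those points. The balls of $\nu_\theta$-measure below
$e^{-(H+2\eta)\theta}$ have total $\nu_\theta$-measure at most
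$e^{-\eta\theta}$. Almost every $\xi$ eventually lies in $Y_\theta$, so by
Borel--Cantelli $\pi\xi$ eventually avoids these balls. With
Eq.~\eqref{eq:balls}, this gives
$\nu_\theta(B_\theta(w,2))\ge e^{-(H+2\eta)\theta}$ for almost every $w$ and
all large $\theta$.

For each window pick $q_U\in Q\pi U$. Call $U$ \emph{regular} if
\begin{align*}
\nu_\theta\bigl(B_\theta(q_U,3)\bigr)&\ge e^{-(H+2\eta)\theta},\\
\nu\bigl(B_\theta(q_U,4)\bigr)&\le e^{-(H-\eta)\theta}.
\end{align*}
Because $Q_*\nu=\nu$, the preceding estimates hold at $w=Q\pi\xi$. Hence
almost every $\xi$ lies in a regular window for all large $\theta$. Let $V_U$
be the union of the windows whose projections meet $B_\theta(q_U,3)$. For
regular $U$ we have $\hat\nu(V_U)\le e^{-(H-\eta)\theta}$. For $\xi\in U$ and
$d_n=\rho_\theta(P^n\pi\xi,Q\pi\xi)$,
\begin{equation}
d_n<1\ \Rightarrow\ \sigma^n\xi\in V_U\ \Rightarrow\ d_n<5.
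\label{eq:sandwich}
\end{equation}

\emph{(2) Upper bound.} Let $E_U$ be the event that $\xi_0=a$ and
$\sigma^j\xi\in V_U$ for some $j\in[L,2L]$. It depends on the coordinates
$[0,3L]$. For regular $U$, stationarity gives
\[
(L+1)\hat\nu(E_U)\ge\sum_{j=L}^{2L}\hat\nu(V_U\cap\{\xi_{-j}=a\})
\ge e^{-(H+2\eta)\theta}.
\]
Let $n_1$ be the first occurrence of $a$ at or after $L$, and $n_{k+1}$ the
first at or after $n_k+3L$. Trial $k$ succeeds if $\sigma^{n_k}\xi\in E_U$,
where $U$ is the window of $\xi$. The coordinates up to $n_k$ determine $U$
and the outcomes of all earlier trials. Given these coordinates, the success
probability is at least $\hat\nu(E_U)/C$, by Eq.~\eqref{eq:product}.

Put $J=\lceil e^{(H+3\eta)\theta}\rceil$. The probability that $U$ is regular
and the first $J$ trials all fail is at most $\exp[-e^{\eta\theta}/(CL)]$,
which is summable in $\theta$. So almost surely one of them succeeds for all
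large $\theta$. At most $3LJ$ occurrences of $a$ lie in $[0,n_J]$, and the
ergodic theorem then gives $n_J=O(LJ)$ almost surely. By
Eq.~\eqref{eq:sandwich}, $d_n<5$ for some $1\le n\le e^{(H+4\eta)\theta}$.

\emph{(3) Lower bound.} If $d_n<1$, the point $Q\pi\xi$ returns within
$e^{-\kappa\theta}$ after $2n-1$ steps of $Q$. Fact (F5), applied to $Q$,
excludes this for $1\le n<3L$ and large $\theta$. For $n\ge3L$, the event
$\sigma^{-n}V_U$ depends only on coordinates $\ge2L$. For regular $U$ and
$j\in[L,2L]$, Eq.~\eqref{eq:product} therefore gives
\[
\hat\nu(U\cap\{\xi_j=a\}\cap\sigma^{-n}V_U)
\le C\hat\nu(U)e^{-(H-\eta)\theta}.
\]
The sum over $U$, $j$, and $3L\le n\le e^{(H-2\eta)\theta}$ is at most
$CLe^{-\eta\theta}$. Borel--Cantelli yields
$\tau_\theta>e^{(H-2\eta)\theta}$ for all large $\theta$. Now let $\eta\to0$.
\end{proof}

\emph{The fingerprint is complete or absent.}---We can now prove the central
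result.

\begin{theorem}\label{th:main}
The following holds for Lebesgue-almost every chaotic trajectory of
Eq.~\eqref{eq:duffing}.

(i) If $A$ is symmetric, then at every fixed $\varepsilon>0$ each finite
pattern has the same limiting frequency in the anti-RP as in the RP. In
particular, $\mathrm{RR}_a/\mathrm{RR}\to1$ and
$\mathrm{DET}_a/\mathrm{DET}\to1$.

(ii) If $A$ is symmetric, then for all $\kappa>0$ and $s\ge0$, with
$\ell_N=2+\lfloor s\ln N/\Delta t\rfloor$,
\begin{equation}
\lim_{N\to\infty}F_N(N^{-\kappa},\ell_N)=
\begin{cases}1,&\kappa D+s\lambda<1,\\0,&\kappa D+s\lambda>1.\end{cases}
\label{eq:sharp}
\end{equation}

(iii) If $A$ is not symmetric, then $F_N(\varepsilon_N,2)\to0$ for every
sequence $\varepsilon_N\to0$, and hence so does the coverage by longer lines.
\end{theorem}

\begin{proof}
(i) Let $\Psi_p=(\Phi_{p\Delta t},\dots,\Phi_{(p+\ell-1)\Delta t})$. By (F1),
the blocks $(z_i,\dots,z_{i+\ell-1})$ equidistribute to
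$\mu_\ell=M^{-1}\sum_{p=0}^{M-1}(\Psi_p)_*\nu$. Equation~\eqref{eq:Q} gives
$\Psi_{p+M/2}=-\Psi_p\circ Q$. By Eq.~\eqref{eq:regimes}, $\mu_\ell$ is
therefore invariant under a change of sign. Pairs of blocks thus
equidistribute to $\mu_\ell\otimes\mu_\ell$, whether or not the second block
is reflected.

The indicator of an $\ell\times\ell$ pattern is discontinuous only where a
state of one block is at distance exactly $\varepsilon$ from a state of the
other. This set is null. Indeed, $\nu$ has positive entropy, so $\mu_1$ has no
atoms. Distinct circles share at most two points, so only countably many
circles have positive $\mu_1$-measure, and their centers form a null set. The
pattern frequencies therefore converge to the same limits in both plots. The
limits of $\mathrm{RR}$ and $\mathrm{RR}\cdot\mathrm{DET}$ are positive,
because two independent blocks are close with positive probability.

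(ii) Write $i=mM+p$ with $0\le p<M$, and let $j=i+(2n-1)M/2$ with $n\ge1$. By
Eq.~\eqref{eq:Q}, with $t=(p+l)\Delta t$,
\begin{equation}
z_{i+l}+z_{j+l}=\Phi_t(w_m)-\Phi_t(Q^{2n-1}w_m).
\label{eq:line}
\end{equation}
The distance between two bounded solutions changes by a bounded factor in
bounded time. Hence $N^{\kappa}\max_{l<\ell_N}|z_{i+l}+z_{j+l}|$ is within a
constant factor of $\rho_\theta(P^nw_m,Qw_m)$, where $\theta=\ln N$. Take $w$
from Lemma~\ref{lem:shadow}, for a set $G$ chosen below. For $m\ge\sqrt N$,
replacing $w_m$ by $P^mw$ changes this distance by $o(1)$, uniformly in $n$.
Lemma~\ref{lem:phase} excludes all other columns $j$. So there is a constant
$u$ such that, for large $N$ and $m\ge\sqrt N$,
\begin{align*}
M\tau_{\theta+u}(P^mw)\le N-i-\ell_N&\ \Rightarrow\ i\text{ is covered},\\
\tau_{\theta-u}(P^mw)>N&\ \Rightarrow\ i\text{ is not covered}.
\end{align*}

For rational $\kappa,s,\eta$ and integer $\theta_0$, consider the set on which
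$|\ln\tau_\theta-H\theta|\le\eta\theta$ for all $\theta\ge\theta_0$. By
Lemma~\ref{lem:wait}, its measure tends to one as $\theta_0\to\infty$. Let $G$
consist of the points of $A$ that visit each of these countably many sets with
frequency equal to its measure. If $H+\eta<1$, a visit at time $m$ makes the
$M$ rows of that period covered, apart from $o(N)$ rows at the two ends of the
record. If $H-\eta>1$, it makes them uncovered. Letting $\theta_0\to\infty$
proves Eq.~\eqref{eq:sharp} for rational $\kappa,s$. The coverage is
nonincreasing in both, which gives the general case.

(iii) Fix $r>0$. If $N$ is large and a row $i\ge\sqrt N$ is covered,
Lemma~\ref{lem:phase} and Eq.~\eqref{eq:line} give
$|w_m-Qw_{m+n-1}|\le C\varepsilon_N$ for some $n\ge1$. The stroboscopic
sequence approaches $A$, so $w_m$ lies in the closed $r$-neighborhood of $QA$.
By equidistribution, $\limsup F_N$ is at most the $\nu$-measure of this
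neighborhood. As $r\to0$, that measure tends to $\nu(QA)=0$.
\end{proof}

Damping forces $D<2$, so $\kappa=1/2$, $s=0$ always lies on the covered side
of Eq.~\eqref{eq:sharp}. Consequently
\begin{equation}
F_N(N^{-1/2},2)\longrightarrow
\begin{cases}1,&A\text{ symmetric},\\0,&\text{otherwise}.\end{cases}
\label{eq:test}
\end{equation}
A constant prefactor in the threshold does not affect the limit. The test uses
neither $\lambda$ nor the phase of the drive. It remains valid when an
asymmetric attractor visits both wells or touches its mirror image.

The null-set argument in (i) also covers thresholds that converge to a
positive limit, such as the fixed fraction of the attractor size used in
Ref.~\cite{ML}. If the two-well attractor found there is chaotic and
symmetric, as reported, then the difference between $0.80$ and $1$ is an
effect of the finite record.

\emph{The antiperiodic skeleton.}---The same dichotomy is visible in the
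periodic orbits. By \emph{bands} we mean the connected components of $A$.
General restrictions on the components of symmetric attractors go back to
Ref.~\cite{MDG}.

\begin{theorem}\label{th:skeleton}
For Lebesgue-almost every chaotic trajectory, $A$ is symmetric if and only if
antiperiodic orbits are dense in $A$. In that case:

(i) The number $b$ of bands is finite and odd. The attractor contains an
antiperiodic orbit of order $b$ and none of lower order.

(ii) For every $\varepsilon$ and $\ell$, a positive fraction of the entries on
the anti-RP diagonal at offset $bT_d/2$ start a run of $\ell$ ones. For small
$\varepsilon$, no diagonal at a smaller offset carries a line after a
transient.

(iii) The measure $\nu$ is a limit of time averages along antiperiodic saddles
in $A$. The number $\mathcal{N}_k$ of these saddles of order $k$ satisfies
$\limsup_{k}(kT_d)^{-1}\ln\mathcal{N}_k\ge\lambda/2$.
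\end{theorem}

\begin{proof}
If $z\in A$ is antiperiodic of order $k$, then $Qz=P^{(k+1)/2}z\in A$. Density
of such points gives $QA\subset A$, and hence $QA=A$. Conversely, suppose
$QA=A$. By Eq.~\eqref{eq:regimes}, $\nu$ is an SRB measure of $Q$, and it is
ergodic for $Q^2$. The cyclic factor in (F2), applied to $Q$, must then have
odd order. So some saddle $O$ related to $\nu$ has odd $Q$-period.

(i) For typical $w$, the curve $W^u(w)\subset A$ crosses $W^s(O)$. The
inclination lemma gives $\overline{W^u(O)}\subset A$, and the same argument
puts every related saddle in $A$. Also, $W^u(O)$ contains a point asymptotic
to the orbit of $w$, which is dense in $A$. Thus $A=\overline{W^u(O)}$, a
finite union of connected sets. The $b$ bands have positive measure, so both
$Q$ and $Q^2$ permute them transitively. Hence $b$ is odd, and every
$Q$-period in $A$ is a multiple of $b$.

Let $A_0$ be a band. The bounded components of its complement form a bounded
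open set that $Q^b$ maps onto itself. Since $Q^b$ strictly contracts area,
this set is empty. The Cartwright--Littlewood theorem~\cite{CL} states that an
orientation-preserving homeomorphism of the plane has a fixed point in every
invariant continuum that does not separate the plane. It gives $z_*\in A_0$
with $Q^bz_*=z_*$.

(ii) Every neighborhood of $z_*$ has positive measure, so $w_m$ visits it with
positive lower frequency. For a small enough neighborhood,
Eq.~\eqref{eq:line} with $2n-1=b$ turns each visit into a run of length
$\ell$. By Lemma~\ref{lem:phase}, a line at a smaller offset would require
$|Q^kw_m-w_m|\le C\varepsilon$ for an odd $k<b$. This is impossible for small
$\varepsilon$ and large $m$, because distinct bands are a positive distance
apart.

(iii) Take a horseshoe of $Q$ from (F6), with entropy close to
$\lambda T_d/2$. It is homoclinically related to $O$, so both lie in one
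transitive, locally maximal hyperbolic set~\cite{KH}. The saddles of this set
are related to $\nu$ and therefore lie in $A$. The set splits into $d$
cyclically permuted pieces on which $Q^d$ is mixing, and $d$ is odd because it
divides the period of $O$.

Let $k$ run through the large odd multiples of $d$. By the specification
property~\cite{KH}, the number of fixed points of $Q^k$ in this set grows
exponentially at a rate at least the entropy of the horseshoe. Also, any orbit
segment of the horseshoe of length $k-C$ is shadowed by one of them, where $C$
depends on the accuracy but not on $k$. All these points are antiperiodic.
Letting the horseshoe approach $\nu$ proves (iii). Density follows because
$\operatorname{supp}\nu=A$.
\end{proof}

In particular, a one-band symmetric chaotic attractor contains an exact
solution with $x(t+T_d/2)=-x(t)$. For such an attractor, the fragmented
diagonal at offset $T_d/2$, of the kind described in Ref.~\cite{ML}, survives
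at every threshold.

\begin{table}[t]
\caption{The two regimes of almost every chaotic trajectory. The entries are
proved values and $N\to\infty$ limits.}
\label{tab:regimes}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $QA=A$ & $QA\neq A$\\
\colrule
$\nu(A\cap QA)$ & 1 & 0\\
Coverage, $\kappa D+s\lambda<1$ & 1 & 0\\
Coverage, $\kappa D+s\lambda>1$ & 0 & 0\\
Antiperiodic orbits dense in $A$ & yes & no\\
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Discussion.}---Table~\ref{tab:regimes} summarizes the classification.
Typical chaotic motion of the Duffing--Holmes oscillator has no intermediate
degree of symmetry: at fine resolution, either almost all of the record is
repeated in mirror image or almost none of it is. The deciding property is
$QA=A$, whichever wells are visited. This matters for banded chaos, where
simulations find three-band attractors both in symmetric form and in conjugate
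pairs~\cite{Baggioli}. Equation~\eqref{eq:test} separates the two cases, and
Eq.~\eqref{eq:sharp} gives the exact exponents of the record length needed at
a prescribed accuracy and duration.

The results concern noise-free records and are asymptotic in $N$. We give no
rate of convergence, and we expect convergence to be slow near an
attractor-merging crisis. We also do not prove that a particular parameter
value, such as $\gamma=0.50$, is chaotic. The theorems apply wherever chaos
occurs on a set of initial conditions of positive area. Apart from
Lemma~\ref{lem:phase}, the proofs use only smoothness, trapping disks,
constant area contraction, and Eq.~\eqref{eq:Q}. They therefore carry over to
other driven oscillators in the plane with these properties, provided the
coverage is computed on the diagonals at odd multiples of $T_d/2$.

\section*{Data availability}
This work is analytical. No data were generated and no simulations were run.

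\end{document}
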